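# A short proof of the $L^1$ estimate for compressible viscoelastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishigaki proved that small perturbations of the rest state of the three-dimensional compressible viscoelastic system grow at most like $t^{1/2}$ in $L^1$. We give a short proof under the same hypotheses. The linear estimate follows, at all frequencies at once, from the Cauchy–Schwarz inequality with a complex weight and the energy inequality for a damped oscillator. We also show that the rate is attained whenever the total momentum is nonzero.

## 1. Introduction

Consider on $\mathbb R^3$ the system

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho v)=0,\\
&\rho(v_t+v\cdot\nabla v)-\mathcal Vv+\nabla P(\rho)=\beta^2\operatorname{div}(\rho FF^\top),\\
&F_t+v\cdot\nabla F=(\nabla v)F,
\end{aligned}\tag{1}
$$

where $\mathcal V=\nu\Delta+(\nu+\nu')\nabla\operatorname{div}$. We assume that $\nu>0$, $2\nu+3\nu'\ge0$ and $\beta>0$, and that $P$ is smooth near $1$ with $\gamma^2=P'(1)>0$. The conventions are $(\nabla v)^{jk}=\partial_kv^j$ and $(\operatorname{div}F)^j=\sum_k\partial_kF^{jk}$. Put $u=(\rho-1,v,F-I)$. The initial data satisfy

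$$
\operatorname{div}(\rho_0F_0^\top)=0,\qquad F_0^{-1}=\nabla X_0\ \text{ for some vector field }X_0. \tag{2}
$$

**Theorem 1** (Ishigaki [1, Theorem 3.2]). *There are $\varepsilon,C>0$ with the following property. If (2) holds, $u_0\in W^{2,1}$, and $\delta:=\|u_0\|_{L^1}+\|u_0\|_{H^4}\le\varepsilon$, then (1) has a unique solution with $u\in C([0,\infty);H^4)$, and*

$$
\|u(t)\|_{L^1}\le C(1+t)^{1/2}\big(\|u_0\|_{W^{2,1}}+\|u_0\|_{H^4}\big),\qquad t\ge0 .
$$

### Previous results

Small global solutions were constructed by Qian–Zhang [3] and Hu–Wang [4]. Their Sobolev theory and $L^2$ decay are due to Hu–Wu [5] and Li–Wei–Yao [6]. The rate $t^{1/2}$ is that of the diffusion waves found by Hoff–Zumbrun [7] for the compressible Navier–Stokes equations. For (1), Ishigaki proved $L^p$ estimates for $1<p\le\infty$ in [2] and for $p=1$ in [1].

The proof in [1], the only proof of Theorem 1 known to me, writes the semigroup in terms of its characteristic roots and treats three frequency ranges separately.

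- The low-frequency bound is imported from [2] and rests on kernel estimates of Shibata [8] and Kobayashi–Shibata [9].
- The middle range uses contour integrals.
- The high range uses [8] together with further kernel estimates for the Helmholtz projections.

The nonlinear step then uses the decay rates of [5, 6]. The recent work of Li–Wang [10] on the incompressible system also relies on [8, 9] for $p<2$.

### What is new

We replace this entire linear analysis, including the imported parts, by two elementary lemmas.

- Lemma 1 bounds the $L^1$ norm of a kernel by $\|(\Delta_\xi+k^2)m\|_{L^2}$, where $m$ is its symbol. The choice $k=ct+i\sqrt{1+t}$ encodes the radius and the thickness of a diffusion wave of speed $c$.
- Lemma 2 shows, from an exact identity and the energy dissipation, that $\partial_r^2+c^2t^2$ nearly annihilates the propagator of a Fourier mode of frequency $r$, uniformly in $r$.

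The proof of Theorem 1 uses no frequency cutoffs, characteristic roots, pointwise kernel estimates or known decay rates. The only result about (1) that we quote is the standard existence theorem, which [1] also quotes. It gives no $L^1$ bound and no decay rate.

**Theorem A** ([6]; see [5] for $H^2$ data). *If (2) holds and $\delta$ is small enough, then (1) has a unique solution with $u\in C([0,\infty);H^4)$, and*

$$
\sup_{t\ge0}\|u(t)\|_{H^4}^2+\int_0^\infty\|\nabla u(t)\|_{H^3}^2\,dt\le C\|u_0\|_{H^4}^2 .
$$

The other compatibility conditions customary in this theorem follow from (2). The columns of $F_0$ commute as vector fields, since they are the coordinate fields of $X_0$. Also $F_0^\top/\det F_0=\operatorname{cof}\nabla X_0$ is divergence free, so (2) gives $\nabla(\rho_0\det F_0)=0$. Letting $|x|\to\infty$ gives $\rho_0\det F_0=1$.

Our second result concerns sharpness and is not needed for Theorem 1.

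**Theorem 2.** *Under the hypotheses of Theorem 1:*

(i) $\int(\rho_0-1)\,dx=0$.

(ii) *There is $c_*>0$, depending only on the coefficients, such that*

$$
\liminf_{t\to\infty}t^{-1/2}\|\rho(t)-1\|_{L^1}\ge c_*\Big|\int\rho_0v_0\,dx\Big| .
$$

The lower bound in [1, Theorem 3.3] assumes, in addition to the hypotheses of Theorem 1, that the Fourier transform of $\rho_0-1$ is bounded away from zero near the origin. By (i), no data satisfy these assumptions, so that statement holds vacuously. Part (ii) shows that the rate is nevertheless sharp: take $\rho_0=1$, $F_0=I$, and a small $v_0\in C_c^\infty$ with nonzero integral.

**Credit for the tools.** Lemma 1 is a variant of the Carlson–Beurling inequality, with a light-cone weight in the spirit of Klainerman–Sideris [11]. The modified energy in Lemma 2 is the usual Kawashima-type functional [12]. The unknown $I-F^{-1}$ is taken from [1, 13], and the splitting into two oscillators is the standard Helmholtz decomposition, as in [5].

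**Notation.** We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\check m$ for the inverse transform. Throughout,

$$
r=|\xi|,\qquad \omega=\xi/r,\qquad T=1+t,\qquad \lambda=\frac{r^2}{1+r^2}.
$$

Constants in $\lesssim$ depend only on the coefficients.

## 2. Two lemmas

**Lemma 1.** *Let $\operatorname{Re}k\ge0$ and $\operatorname{Im}k>0$. If $m,\Delta m\in L^2(\mathbb R^3)$, then*

$$
\|\check m\|_1\le(2\pi\operatorname{Im}k)^{-1/2}\,\|(\Delta+k^2)m\|_2 .
$$

*Proof.* Since $|s+k|\ge s$ for $s\ge0$,

$$
\int_{\mathbb R^3}\frac{dx}{\big|k^2-|x|^2\big|^2}
=4\pi\int_0^\infty\frac{s^2\,ds}{|s+k|^2|s-k|^2}
\le4\pi\int_{\mathbb R}\frac{ds}{|s-k|^2}=\frac{4\pi^2}{\operatorname{Im}k}.
$$

The Fourier transform of $(k^2-|x|^2)\check m$ is $(\Delta+k^2)m$. Apply Cauchy–Schwarz and Plancherel. ∎

For $c,\mu>0$, define the propagator of a damped oscillator by

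$$
E(t,r)=e^{tM},\qquad M=r(cJ-\mu r\Pi),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$

Primes on functions of $r$ denote $\partial_r$.

**Lemma 2.** *There is $\kappa\in(0,1]$ such that, with $w=e^{-\kappa\lambda t}$, for all $t,r\ge0$,*

$$
|E|\lesssim w,\qquad |E'|\lesssim Tw,\qquad |E''+c^2t^2E|\lesssim T^{3/2}w .
$$

*Proof. Step 1: energy.* Let $(a,b)$ be a real solution of $\dot a=crb$, $\dot b=-cra-\mu r^2b$. For $0<\eta\le1$, the quantity

$$
H=a^2+b^2+\frac{2\eta r}{1+r^2}\,ab
$$

lies between $\frac12(a^2+b^2)$ and $\frac32(a^2+b^2)$. Use $2\mu r|ab|\le ca^2+\mu^2r^2b^2/c$ and $\lambda\le\min(1,r^2)$. Choosing first $\eta$ and then $\kappa$ small, we obtain

$$
\begin{aligned}
\dot H&=-2\mu r^2b^2+2\eta\lambda\,(cb^2-ca^2-\mu rab)\\
&\le-\mu r^2b^2-\eta c\lambda a^2\ \le\ -2\kappa\lambda H-\tfrac\mu2r^2b^2 .
\end{aligned}
$$

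Multiplying by $e^{2\kappa\lambda t}$ and integrating gives

$$
|E|\lesssim w,\qquad \int_0^\infty e^{2\kappa\lambda s}\,|r\Pi E(s)|^2\,ds\lesssim1. \tag{3}
$$

Moreover $|E\Pi|=|\Pi E|$, because $E^\top=\sigma E\sigma$ with $\sigma=\operatorname{diag}(1,-1)$.

*Step 2: differentiation in $r$.* We have $M'=cJ-2\mu r\Pi$, and $cJ-\mu r\Pi$ commutes with $E$. Hence

$$
M'E=cEJ+R,\qquad R:=-\mu r\,(E\Pi+\Pi E).
$$

By (3) and Cauchy–Schwarz,

$$
\int_0^te^{\kappa\lambda s}|R(s)|\,ds\lesssim t^{1/2}. \tag{4}
$$

Write $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$, and write $tf$ for the function $s\mapsto sf(s)$. Convolution is associative, and the semigroup law gives $E*E=tE$ and $E*(tE)=\frac12t^2E$.

Differentiate $\dot E=ME$, $E(0)=I$, once and twice in $r$. Duhamel's formula gives

$$
E'=E*(M'E)=ctEJ+E*R, \tag{5}
$$

$$
E''=2E*(M'E)*(M'E)+E*(M''E)=2E'*(cEJ+R)-2\mu E*(\Pi E).
$$

In the last expression,

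$$
E'*E=E*(M'E)*E=E*(tM'E)=\tfrac c2t^2EJ+E*(tR).
$$

Since $J^2=-I$, we arrive at the identity

$$
E''+c^2t^2E=2c\,E*(tRJ)+2E'*R-2\mu\,E*(\Pi E). \tag{6}
$$

By (3) and (4), formula (5) gives $|E'|\lesssim(t+t^{1/2})w\lesssim Tw$. In the same way, the three terms on the right of (6) are $O(t^{3/2}w)$, $O(Tt^{1/2}w)$ and $O(tw)$. ∎

## 3. The linear estimate

Call a pair $W=(A,v)\in L^2$, consisting of a matrix field and a vector field, *admissible* if the rows of $A$ are curl free. Let $S(t)$ be the solution operator, on admissible pairs, of

$$
A_t=\nabla v,\qquad v_t=\mathcal Vv+\beta^2\operatorname{div}A+\gamma^2\nabla\operatorname{tr}A. \tag{7}
$$

Admissibility means that $\hat A=i\alpha\otimes\omega$, where $\alpha=-i\hat A\omega$. Put $\pi_2=\omega\otimes\omega$ and $\pi_1=I-\pi_2$. Then (7) reads

$$
\alpha_t=r\hat v,\qquad \hat v_t=-\sum_{j=1}^2\pi_j\big(c_j^2r\,\alpha+\mu_jr^2\,\hat v\big),
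$$

with the positive constants

$$
c_1=\beta,\quad \mu_1=\nu,\qquad c_2=\sqrt{\beta^2+\gamma^2},\quad \mu_2=2\nu+\nu'.
$$

So the pair $(c_j\pi_j\alpha,\pi_j\hat v)$ evolves by the matrix $E_j$ of Lemma 2 with $(c,\mu)=(c_j,\mu_j)$. Therefore $S(t)$ has the symbol

$$
\hat S(t,\xi)=\sum_{j=1}^2\Gamma_j(\omega)\,E_j(t,r)\,\Lambda_j(\omega), \tag{8}
$$

where

$$
\Lambda_j(\hat A,\hat v)=(-ic_j\pi_j\hat A\omega,\ \pi_j\hat v),\qquad \Gamma_j(a,b)=(ic_j^{-1}a\otimes\omega,\ b).
$$

These linear maps are polynomial in $\omega$, and $\sum_j\Gamma_j\Lambda_j\hat W=\hat W$ for admissible $W$. We use the smaller of the two values of $\kappa$.

**Proposition 3.** *For admissible $W$,*

$$
\text{(a)}\ \ \|S(t)W\|_1\lesssim T^{1/2}\|W\|_{W^{2,1}},\qquad
\text{(b)}\ \ \int_0^\infty\|S(t)W\|_2^2\,dt\lesssim\|W\|_1^2+\|W\|_2^2 .
$$

*Proof.* For (b), note that $|\hat S|\lesssim w$ and $\int_0^\infty w^2\,dt=(1+r^{-2})/(2\kappa)$. Since $r^{-2}$ is integrable on the unit ball and $|\hat W|\le\|W\|_1$, Plancherel's theorem gives (b).

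For (a), let $h=e^{-Tr}$. This is the Fourier transform of a Poisson kernel, whose $L^1$ norm is $1$. Subtracting it removes the discontinuity of the individual terms of (8) at $\xi=0$:

$$
\hat S\,\hat W=h\hat W+\sum_{j=1}^2\frac{\Gamma_j(E_j-hI)\Lambda_j}{1+r^2}\ \widehat{(1-\Delta)W}.
$$

By Young's inequality, it suffices to prove $\|\check m\|_1\lesssim T^{1/2}$ for

$$
m(\xi)=g(r)Z(\xi),\qquad Z(\xi)=\frac{Y(\omega)}{1+r^2},
$$

where $g$ is an entry of $E_j-hI$ and $Y$ is a fixed polynomial.

Take $k=c_jt+i\sqrt T$. Then $|k^2-c_j^2t^2|\lesssim T^{3/2}$ and $|k|\lesssim T$. Since $r\ge2\lambda$, we have $h^{1/2}\le w$. Hence $|h'|\le Tw$ and $|h''+k^2h|\lesssim T^2h\lesssim Tw/r$. Together with Lemma 2, this gives

$$
|g|\lesssim w,\qquad |g'|\lesssim Tw,\qquad |g''+k^2g|\lesssim\big(T^{3/2}+T/r\big)w .
$$

We also have $|g|\lesssim Trw$. This is clear if $Tr\ge1$. If $Tr\le1$, it follows from $g(0)=0$, $|g'|\lesssim T$ and $w\ge e^{-1/2}$.

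Since $|\nabla^\ell Z|\lesssim r^{-\ell}(1+r^2)^{-1}$ for $\ell\le2$, for $\xi\neq0$ we obtain

$$
|(\Delta+k^2)m|=\Big|\Big(g''+k^2g+\frac2rg'\Big)Z+2g'\partial_rZ+g\,\Delta Z\Big|
\lesssim\Big(T^{3/2}+\frac Tr\Big)\frac{w}{1+r^2}.
$$

Clearly $m\in L^2$. Both $m$ and $\nabla m$ are bounded, so the distribution $\Delta m$ has no singular part at the origin. Using $\lambda\ge\frac12\min(r^2,1)$,

$$
\|(\Delta+k^2)m\|_2^2\lesssim\int_0^1(T^3r^2+T^2)\,e^{-\kappa tr^2}dr+T^3e^{-\kappa t}\int_1^\infty\frac{dr}{r^2}\lesssim T^{3/2}.
$$

Lemma 1 now gives $\|\check m\|_1\lesssim T^{-1/4}\,T^{3/4}=T^{1/2}$. ∎

## 4. Proof of Theorem 1

Let $u$ be the solution given by Theorem A.

**Step 1: change of unknown.** By (1), $\rho\det F$ is constant along particle paths, so $\rho\det F=1$. Let $X$ solve $X_t+v\cdot\nabla X=0$ with $X(0)=X_0$. Both $\nabla X$ and $F^{-1}$ solve

$$
K_t+v\cdot\nabla K+K\nabla v=0
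$$

with the same initial value, so they coincide. Set

$$
A=I-F^{-1}=\nabla(x-X),\qquad U=(A,v).
$$

Then $U$ is admissible, and

$$
A_t=\nabla v-\nabla(Av),\qquad F=(I-A)^{-1},\qquad \rho=\det(I-A).
$$

Thus $u$ and $U$ are smooth functions of each other that vanish at $0$. Both are uniformly small, so $|u|$ and $|U|$ are comparable pointwise. The chain rule, Sobolev's inequality and Theorem A give

$$
\sup_{t\ge0}\|U\|_{H^4}^2+\int_0^\infty\|\nabla U\|_{H^3}^2\,dt\lesssim\delta^2,\qquad
\|U_0\|_{W^{2,1}}\lesssim\|u_0\|_{W^{2,1}}+\|\nabla u_0\|_2^2 . \tag{9}
$$

The stress $\Sigma(A)=\beta^2\rho FF^\top-P(\rho)I$ has the expansion

$$
\Sigma(A)=\Sigma(0)+\beta^2(A+A^\top)+(\gamma^2-\beta^2)(\operatorname{tr}A)I+O(|A|^2).
$$

Also $\operatorname{div}A^\top=\nabla\operatorname{tr}A$, because $A$ is a gradient. So the linear part of the equation

$$
v_t=-v\cdot\nabla v+\rho^{-1}\big(\mathcal Vv+\operatorname{div}\Sigma(A)\big)
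$$

is the second equation of (7). Hence $U$ solves (7) with a source of the form

$$
N=\Phi_1(U)\nabla U+\Phi_2(U)\nabla^2U,\qquad \Phi_i\text{ smooth},\quad \Phi_i(0)=0.
$$

The source is admissible, since its first component is $-\nabla(Av)$. As $\|\Phi_i(U)\|_{H^2}\lesssim\|U\|_{H^2}$, Leibniz's rule, Cauchy–Schwarz and $H^2\subset L^\infty$ give

$$
\|N\|_{W^{2,1}}+\|N\|_2\lesssim\|U\|_{H^4}^2 . \tag{10}
$$

Duhamel's formula holds in $L^2$:

$$
U(t)=S(t)U_0+\int_0^tS(t-s)N(s)\,ds. \tag{11}
$$

**Step 2: the source is integrable in time.** Let $\Theta(\tau)=\|U\|_{L^2(0,\tau;H^4)}$. By (11), Minkowski's inequality, Proposition 3(b) and (10),

$$
\|U\|_{L^2(0,\tau;L^2)}\lesssim\delta+\int_0^\tau\big(\|N\|_1+\|N\|_2\big)\,ds\lesssim\delta+\Theta(\tau)^2 .
$$

Together with (9), this gives $\Theta\le C\delta+C\Theta^2$. The function $\Theta$ is continuous and $\Theta(0)=0$. For small $\delta$ it follows that $\Theta(\tau)\le2C\delta$ for all $\tau$. Therefore

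$$
\int_0^\infty\|N\|_{W^{2,1}}\,ds\lesssim\int_0^\infty\|U\|_{H^4}^2\,ds\lesssim\delta^2 . \tag{12}
$$

**Step 3: conclusion.** Apply Proposition 3(a) to (11), and use (9) and (12):

$$
\|u(t)\|_1\lesssim\|U(t)\|_1\lesssim T^{1/2}\Big(\|U_0\|_{W^{2,1}}+\int_0^t\|N\|_{W^{2,1}}\,ds\Big)\lesssim T^{1/2}\big(\|u_0\|_{W^{2,1}}+\delta^2\big).
$$

Since $\delta^2\le\delta\le\|u_0\|_{W^{2,1}}+\|u_0\|_{H^4}$, Theorem 1 follows. ∎

## 5. Sharpness: proof of Theorem 2

An integrable vector field $f$ that is divergence free or curl free has integral zero. To see this, let $r\to0$ in $\omega\cdot\hat f(r\omega)=0$, or in $\omega\times\hat f(r\omega)=0$, for every $\omega$.

**Proof of (i).** By (2), the columns of $B_0=\rho_0F_0-I$ are divergence free and the rows of $A_0=I-F_0^{-1}$ are curl free. Both matrices belong to $L^1\cap L^2$. Hence $\int A_0=\int B_0=0$. Also $\int A_0B_0=0$, since curl-free and divergence-free fields are orthogonal in $L^2$. Finally, $(I-A_0)(I+B_0)=\rho_0I$, so

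$$
(\rho_0-1)I=B_0-A_0-A_0B_0 .
$$

Integrating proves (i).

**Proof of (ii).** Assume that $p=\int\rho_0v_0\,dx\ne0$.

*The zero mode.* The momentum equation is

$$
(\rho v)_t=\mathcal Vv+\operatorname{div}\big(\Sigma(A)-\Sigma(0)-\rho v\otimes v\big).
$$

By Theorem 1, $v$ and the matrix in parentheses are bounded in $L^1$ on bounded time intervals. Testing against a cutoff $\chi(x/L)$ and letting $L\to\infty$ gives $\int\rho v\,dx=p$ for all $t$. Thus $|\int v\,dx-p|\le\|u\|_2^2$, which is integrable in time by (12). Also $\int A\,dx=0$.

Letting $\xi\to0$ in the Fourier transform of (11) gives $\hat U(t,0)=\hat U_0(0)+\int_0^t\hat N(s,0)\,ds$. By (12) this converges as $t\to\infty$, and the preceding remarks identify the limit:

$$
\hat U_0(0)+\int_0^\infty\hat N(s,0)\,ds=(0,p). \tag{13}
$$

*Frequencies of size $t^{-1/2}$.* By (11) and (12), $\hat U$ is bounded uniformly in $(t,\xi)$. Fix $\zeta\ne0$, put $\xi=\zeta/\sqrt t$, and let $t\to\infty$. For each fixed $s$,

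$$
|\hat S(t-s,\xi)-\hat S(t,\xi)|\lesssim s(r+r^2)\to0,\qquad \hat N(s,\xi)\to\hat N(s,0).
$$

Dominated convergence in (11), together with (13), gives

$$
\hat U(t,\xi)=\hat S(t,\xi)(0,p)+o(1).
$$

Write $(c,\mu)=(c_2,\mu_2)$. For small $r$, the upper right entry of $E_2$ is

$$
cr\,e^{-\mu r^2t/2}\,\frac{\sin\vartheta t}{\vartheta},\qquad \vartheta=\sqrt{c^2r^2-\mu^2r^4/4}=cr+O(r^3).
$$

The term $j=1$ of (8) does not contribute to $\operatorname{tr}\hat A$. Since $tr^3\to0$, we conclude that

$$
\operatorname{tr}\hat A(t,\xi)=ic^{-1}e^{-\mu|\zeta|^2/2}\sin(ctr)\,(\omega\cdot p)+o(1). \tag{14}
$$

*A test function.* Let $n=p/|p|$ and define $\varphi$ by $\hat\varphi=i(\omega\cdot n)\sin(ctr)\,e^{-tr^2}$. Surface measure on the sphere $|y|=ct$ has Fourier transform $4\pi ct\,\sin(ctr)/r$. Hence, with $G_t$ the heat kernel,

$$
\varphi(x)=\frac1{4\pi ct}\int_{|y|=ct}n\cdot\nabla G_t(x-y)\,dS(y).
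$$

We have $|\nabla G_t(z)|\lesssim t^{-2}e^{-|z|^2/(8t)}$, and any sphere meets a ball of radius $L$ in area at most $4\pi L^2$. The surface integral is therefore $O(t^{-1})$, so $\|\varphi\|_\infty\lesssim t^{-2}$.

On the other hand, Plancherel's theorem, (14) and dominated convergence give

$$
t^{3/2}\int(\operatorname{tr}A)\,\varphi\,dx
=\frac{|p|}{(2\pi)^3c}\int(\omega\cdot n)^2\sin^2\!\big(c\sqrt t\,|\zeta|\big)\,e^{-(1+\mu/2)|\zeta|^2}d\zeta+o(1).
$$

By the Riemann–Lebesgue lemma, $\sin^2$ may be replaced by $\frac12$ in the limit. Hence

$$
\liminf_{t\to\infty}t^{-1/2}\|\operatorname{tr}A(t)\|_1\ge c_*|p| .
$$

Finally, $\rho-1=-\operatorname{tr}A+O(|A|^2)$, and the error term is bounded in $L^1$ by (9). This proves (ii). ∎
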